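\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{theoremi}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title[Brownian holonomy, one puncture at a time]{A short proof of the stable limit for Brownian holonomy in a Poisson punctured plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Puncture the plane along a Poisson process of intensity $K$, and give each puncture an independent monodromy of size $1/K$ in a compact connected Lie group. A theorem of Sauzedde states that, for almost every Brownian trajectory, the holonomy along the trajectory converges in distribution to a $1$-stable law. We give a short and self-contained proof. The punctures are inserted one at a time, and Schur's lemma shows that, on average and to first order, each of them acts only through its winding number.
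\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cauchy laws have been associated with the windings of planar Brownian motion since the work of Spitzer \cite{Spitzer}. Werner \cite{Werner} found their spatial counterpart: the points around which a trajectory of duration $1$ winds at least $N$ times cover an area equivalent to $1/(2\pi N)$, in the $L^2$ sense. Sauzedde \cite{LAWA} showed that this also holds almost surely, and deduced a Cauchy limit for the mean winding around a dense Poisson cloud. The same quantity governs the Aharonov--Bohm effect of random magnetic impurities \cite{DFO,Impurities}.

When the points carry monodromies in a non-abelian group $G$, the holonomy along the trajectory depends on its homotopy class, which is a very long word in a free group. Sauzedde \cite{Source} showed that a $1$-stable limit persists. To our knowledge, his proof is the only one available. It decomposes the free group into iterated semi-direct products, estimates the largest exponents and the number of half-turns at each point, and sorts the points into four classes. The negligible classes are then removed by a multiscale inequality for words in random matrices.

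The purpose of this paper is to prove the same theorem without these steps. We only follow the expectation of the holonomy in an irreducible representation. The non-commutative part of the problem then reduces to a telescoping identity, and the Brownian part to a single moment bound, obtained by optional stopping. The almost sure asymptotics of \cite{LAWA} is quoted in \cite{Source}, and could be quoted here too. The telescoping identity also gives a quick proof of the form we need, which we include, so that no result on Brownian windings is taken for granted.

Several ideas are borrowed. We take from \cite{Source} the ordering of the punctures by distance to the origin, which keeps each letter out of its own conjugators. The use of a minimal spacing, and the observation that two separate episodes of large winding around one point are unlikely, also come from there. Treating one variable at a time is Lindeberg's method. Invariance under a change of basis is obtained through braids in \cite{Levy,Gabriel,Source}; we derive it from the well-known invariance of the Haar measure under Nielsen moves (see e.g.\ \cite{CMP}). Our use of conformal invariance is in the spirit of Durrett \cite{Durrett}, and the fractional power in Section~\ref{sec:brown} is the classical device behind Kolmogorov's theorem on conjugate functions \cite{Duren}. Cutting the trajectory into independent pieces, as in Section~\ref{sec:abelian}, is the guiding idea of \cite{LAWA}.

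\section{The model and the main result}

We identify the plane with $\CC$. Let $G$ be a compact connected Lie group of dimension $d\geq1$, whose Lie algebra $\fg$ carries an $\mathrm{Ad}$-invariant scalar product, and let $U$ be uniform on the unit sphere of $\fg$. For $K>0$, let $\cP_K$ be a Poisson process on $\CC$ with intensity $K\dd x$. Its points receive independent marks $g_x$ distributed as $\exp(U/K)$, and $\cP_K^G$ denotes the marked process.

For a locally finite set $\cP\subset\CC\setminus\{0\}$, write $\pi_1(\cP)=\pi_1(\CC\setminus\cP,0)$. A \emph{meridian} of $x\in\cP$ is the class of a loop which follows a path from $0$ to a small circle around $x$, runs once anticlockwise along the circle, and returns by the same path. Any two meridians of $x$ are conjugate. A \emph{meridian basis} is a free basis $(\ell_x)_{x\in\cP}$ of $\pi_1(\cP)$ in which each $\ell_x$ is a meridian of $x$. It determines an isomorphism $\Phi$ from $\pi_1(\cP)$ to the free group on $\cP$. In \cite{Source}, $\Phi$ is called \emph{proper} when the paths are moreover simple and meet only at $0$; we will not use this extra property. The holonomy $\omega_{\Phi,K}:\pi_1(\cP_K)\to G$ is the homomorphism which sends each $\ell_x$ to $g_x$.

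Let $X$ be a planar Brownian motion from $0$, with law $\PP^X$, independent of $\cP_K^G$. We denote by $\bar X$ the loop formed by $X_{|[0,1]}$ and the segment $[X_1,0]$, and by $\theta(x)$ its winding number around $x$. We set $X^*=\max_{t\leq1}|X_t|$. The range of $\bar X$ almost surely has zero area, and $\theta(x)=0$ for $|x|>X^*$.

To describe the limit, let $\nu^\sigma$ be the Cauchy law on $\fg$ with density
\begin{equation}\label{eq:cauchy}
\frac{\Gamma(\frac{d+1}2)}{\pi^{\frac{d+1}2}}\,\frac{\sigma}{(\sigma^2+\|Z\|^2)^{\frac{d+1}2}},
\qquad\text{where}\quad
\sigma=\frac{\Gamma(\frac d2)}{2\sqrt\pi\,\Gamma(\frac{d+1}2)}.
\end{equation}
Let $\tilde Y:[0,1]\to\fg$ be the symmetric $1$-stable process with $\tilde Y(1)\sim\nu^\sigma$. Replacing its jumps by segments gives a continuous path $Y$, which has finite $p$-variation for every $p>1$ \cite[Theorem 4.1]{BG}. Its Cartan development $y$ is the solution in $G$ of the Young equation $\mathrm{d}y=y\dd Y$ started from $1$. We call $\nu^*$ the law of the endpoint $y(1)$.

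\begin{theoremi}[Sauzedde \cite{Source}]\label{th:main}
For each $K$, let $\Phi$ be a proper isomorphism for $\cP_K$ which, given $\cP_K$, is independent of $(X,\cP_K^G)$. Then, for $\PP^X$-almost every trajectory, the law of $\omega_{\Phi,K}(\bar X)$ converges weakly to $\nu^*$ as $K\to\infty$. In particular, the limit does not depend on $\Phi$.
\end{theoremi}

The parameter $K$ is real, and the exceptional set of trajectories will depend neither on $G$ nor on $\Phi$.

\subsection{Strategy of the proof}
Let $\rho$ be an irreducible unitary representation of $G$, and insert the punctures by increasing modulus. When a puncture $x$ with mark $g$ is added, the holonomy changes from $h_0h_1\cdots h_J$ to
\[
h_0\,g^{n_1}\,h_1\cdots g^{n_J}\,h_J,\qquad n_1+\dots+n_J=\theta(x),
\]
where the $h_j$ depend only on the earlier marks. Expand the image under $\rho$ in the differences $\rho(g^{n_j})-I$. By Schur's lemma each difference has a scalar expectation, so that the first order terms do not depend, on average, on where the powers of $g$ were inserted. We may thus gather them into $g^{\theta(x)}$, as if $G$ were abelian.

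The error involves only pairs $i<j$, and is at most a constant times
\[
K^{-3/2}\sum_{i<j}|n_in_j|^{3/4}.
\]
The absence of diagonal terms is the essential point. Since $\frac34<1$, each factor is integrable despite the Cauchy tails of the $n_j$, and the Markov property handles the products. Since $\frac32>1$, the errors remain small after summation over about $K$ punctures.

Section~\ref{sec:inv} removes the dependence on $\Phi$, and Section~\ref{sec:comm} treats the commutative expression. The expansion is carried out in Section~\ref{sec:matrices}. The integers $n_j$ are defined in Section~\ref{sec:paths} and estimated in Section~\ref{sec:brown}. We conclude in Section~\ref{sec:end}. A reader willing to quote \cite{LAWA} can skip Section~\ref{sec:abelian}.

Matrices are measured in operator norm, and the value of the constant $C$ may change from line to line.

\section{Invariance by change of basis}\label{sec:inv}

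In this section the punctures are fixed, and the marks are independent with a common conjugation-invariant law $m$.

\begin{lemma}\label{le:inv}
Let $S$ be a finite set of punctures. The law of the homomorphism $\omega:\pi_1(S)\to G$ defined by $\omega(\ell_x)=g_x$ is the same for all meridian bases $(\ell_x)_{x\in S}$.
\end{lemma}

\begin{proof}
Let $(\ell'_x)$ be another meridian basis, and let $F:G^S\to G^S$ be the continuous map which expresses $(\omega(\ell'_x))$ in terms of $(\omega(\ell_x))$. We must show that $F$ preserves $m^{\otimes S}$.

By Nielsen's theorem \cite[Chapter I]{LS}, two bases of a free group of finite rank are related by finitely many moves which permute the elements, invert one of them, or multiply one by another. Each move preserves the Haar measure of $G^S$, hence so does $F$. Besides, $F$ preserves the conjugacy class of each coordinate, because $\ell'_x$ is conjugate to $\ell_x$. Thus $F$ preserves $m^{\otimes S}$ whenever $m$ has a density which is a class function. The general case follows by convolving $m$ with the uniform law on a ball around $1$, and letting the radius go to $0$.
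\end{proof}

From now on, we assume that no two punctures lie on a common line through $0$, which is almost surely true of $\cP_K$. A finite set $S$ then has a \emph{radial basis}, formed by the meridians along the segments $[0,x]$. We write $\omega_S$ for the corresponding homomorphism.

\begin{corollary}\label{co:inv}
Let $\omega$ be defined by any meridian basis of a locally finite set $\cP$. Let $\gamma$ be a loop based at $0$ in $D\setminus\cP$, where $D=B(0,R)$ is an open disc. Then $\omega(\gamma)$ has the same law as $\omega_{\cP\cap D}(\gamma)$.
\end{corollary}

\begin{proof}
Take a finite set $S\subset\cP$ containing $\cP\cap D$ and all the letters of the word which spells $\gamma$ in the given basis $(\ell_x)$. By van Kampen's theorem, filling in the other punctures amounts to imposing the relations $\ell_x=1$ for $x\notin S$. Hence $(\ell_x)_{x\in S}$ is a meridian basis of $\pi_1(S)$, in which $\gamma$ is spelled by the same word. By Lemma~\ref{le:inv}, $\omega(\gamma)$ has the law of $\omega_S(\gamma)$. Finally, $\gamma$ is homotopic in $D\setminus\cP$ to a word in the radial meridians of $\cP\cap D$, so that $\omega_S(\gamma)=\omega_{\cP\cap D}(\gamma)$.
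\end{proof}

\section{The commutative problem}\label{sec:comm}

Fix an irreducible unitary representation $\rho$ of $G$. Let $a$ be an eigenvalue of the Hermitian matrix $-i\,\mathrm{d}\rho(U)$, picked uniformly with multiplicity. This is a bounded and symmetric real random variable. The matrix $\EE\rho(\exp(tU))$ commutes with $\rho(G)$, since the law of $U$ is $\mathrm{Ad}$-invariant. It is scalar by Schur's lemma, and taking the trace gives
\begin{equation}\label{eq:schur}
\EE\rho(\exp(tU))=\varphi(t)I,\qquad\text{where}\quad\varphi(t)=\EE\cos(ta).
\end{equation}

We will use an elementary fact about finite measures $\mu$ on $[0,\infty)$:
\begin{equation}\label{eq:tail}
\mu((t,\infty))\underset{t\to\infty}{\sim}\frac1{\pi t}
\quad\Longrightarrow\quad
\int(1-\cos\lambda r)\,\mu(\mathrm{d}r)\underset{\lambda\to0}{\sim}\frac{|\lambda|}2 .
\end{equation}
Indeed, the images of $\mu/|\lambda|$ under $r\mapsto s=|\lambda|r$ have tails which are bounded by $C/s$ and converge to $1/(\pi s)$. The regions $s<\varepsilon$ and $s>1/\varepsilon$ thus contribute $O(\varepsilon)$ to the integral of $1-\cos s$, and this integral converges to $\int_0^\infty\frac{1-\cos s}{\pi s^2}\dd s=\frac12$.

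\begin{proposition}\label{pr:abelian}
Let $\Psi(\lambda)=\int_\CC(1-\cos\lambda\theta(x))\dd x$. Almost surely, $\Psi(\lambda)\sim|\lambda|/2$ as $\lambda\to0$.
\end{proposition}

It is shown in \cite[Section 1.2]{LAWA} that, almost surely, the area of $\{\theta\geq N\}$ is equivalent to $1/(2\pi N)$ as $N\to\infty$. The same holds for $-\theta$ by reflection, so the proposition follows from \eqref{eq:tail}. We give an independent proof in Section~\ref{sec:abelian}.

\begin{lemma}\label{le:limit}
We have $\int_G\rho\dd\nu^*=e^{-\EE|a|/2}\,I$.
\end{lemma}

\begin{proof}
Let $Y^n$ be the polygon with vertices $\tilde Y(k/n)$, $0\leq k\leq n$. It is inscribed in $Y$, so its $\frac32$-variation norm is at most $3$ times that of $Y$ \cite[Chapter 5]{FV}. Given $\varepsilon>0$, for $n$ large, $\tilde Y$ has at most one jump larger than $\varepsilon$ in each interval $(\frac{k-1}n,\frac kn]$, and oscillates by $O(\varepsilon)$ there apart from this jump. Thus, suitably parametrized, $Y^n$ converges uniformly to $Y$. Solutions of Young equations are continuous under uniform convergence with bounded $p$-variation when $p<2$ \cite{Lyons,FV}. The endpoint of the development of $Y^n$ therefore converges to $y(1)$.

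This endpoint has the law of $\exp(\xi_1/n)\cdots\exp(\xi_n/n)$, where the $\xi_k$ are independent with law $\nu^\sigma$. Since $\nu^\sigma$ is isotropic, \eqref{eq:schur} gives
\[
\int_G\rho\dd\nu^*=\lim_{n\to\infty}\big(\EE\cos(a\|\xi_1\|/n)\big)^nI,
\]
with $a$ independent of $\xi_1$. By \eqref{eq:cauchy}, $\|\xi_1\|$ has density $\frac1\pi r^{d-1}(\sigma^2+r^2)^{-\frac{d+1}2}$, so its tail is equivalent to $1/(\pi t)$. As $a$ is bounded, \eqref{eq:tail} yields $\EE\cos(a\|\xi_1\|/n)=1-\frac{\EE|a|}{2n}+o(\frac1n)$.
\end{proof}

\section{An inequality for products of matrices}\label{sec:matrices}

\begin{lemma}\label{le:product}
For unitary matrices $u_1,\dots,u_J$,
\[
\Big\|u_1\cdots u_J-I-\sum_j(u_j-I)\Big\|\leq\sum_{i<j}\|u_i-I\|\,\|u_j-I\|.
\]
\end{lemma}

\begin{proof}
The matrix on the left equals $\sum_j(u_1\cdots u_{j-1}-I)(u_j-I)$, and unitarity gives $\|u_1\cdots u_{j-1}-I\|\leq\sum_{i<j}\|u_i-I\|$.
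\end{proof}

\begin{proposition}\label{pr:insert}
Let $g=\exp(U/K)$. For all $h_0,\dots,h_J\in G$ and all integers $n_1,\dots,n_J$ with sum $n$,
\[
\big\|\EE\rho(h_0g^{n_1}h_1\cdots g^{n_J}h_J)-\varphi(n/K)\,\rho(h_0\cdots h_J)\big\|\leq CK^{-3/2}\sum_{i<j}|n_in_j|^{3/4},
\]
where $C$ depends only on $\rho$.
\end{proposition}

\begin{proof}
Set $c_j=h_0\cdots h_{j-1}$ and $u_j=\rho(c_jg^{n_j}c_j^{-1})$, so that
\[
\rho(h_0g^{n_1}h_1\cdots g^{n_J}h_J)=u_1\cdots u_J\,\rho(h_0\cdots h_J).
\]
We have $\|u_j-I\|\leq\min(2,C|n_j|/K)\leq C(|n_j|/K)^{3/4}$, and $\EE u_j=\varphi(n_j/K)I$ by \eqref{eq:schur}. By Lemma~\ref{le:product}, $\EE[u_1\cdots u_J]$ lies within $CK^{-3/2}\sum_{i<j}|n_in_j|^{3/4}$ of
\[
I+\sum_j\big(\varphi(n_j/K)-1\big)I.
\]
This matrix does not depend on the $c_j$. The same bound therefore holds with all the $c_j$ equal to $1$, in which case $\EE[u_1\cdots u_J]=\varphi(n/K)I$. The triangle inequality concludes.
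\end{proof}

\section{Paths around the outermost puncture}\label{sec:paths}

This section uses only the continuity of $X:[0,\infty)\to\CC$. Fix $\delta>0$ and a point $x$ outside the range of $\bar X$, with $|x|>2\delta$. Let $v=x/|x|$ and $b=x-\delta v$. We consider a ray, its neighbourhood and a half-plane:
\begin{gather*}
\Delta=\{tx:t\geq1\},\qquad A=\{z:\operatorname{dist}(z,\Delta)\leq\delta\},\\
H=\{z:\operatorname{Re}(z\bar v)>|x|-2\delta\}.
\end{gather*}
The set $A$ is at distance $\delta$ from the complement of $H$, which contains $0$. Note also that a segment from $b$ to a point outside $\Delta$ does not meet $\Delta$.

Set $t_0=0$ and, for $j\geq1$,
\[
s_j=\inf\{t\geq t_{j-1}:X_t\in A\},\qquad t_j=\inf\{t\geq s_j:X_t\notin H\}.
\]
The number $J$ of indices $j$ with $s_j<1$ is finite. For $j\leq J$, we call $X_{|[s_j,t_j\wedge1]}$ the $j$-th \emph{visit}. Its endpoints are outside $\Delta$: they belong to $\partial A\cup\partial H\cup\{X_1\}$, and $X_1\notin\Delta$ because $x\notin[0,X_1]$. Joining both endpoints to $b$ by segments gives a loop in $\overline H\setminus\{x\}$. Let $n_j$ be its winding number around $x$, and let $n_j=0$ for $j>J$. We define
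\[
Q_\delta(x)=\sum_{1\leq i<j}|n_in_j|^{3/4},
\]
and we set $Q_\delta(x)=0$ if $|x|\leq2\delta$ or if $x$ is on $\bar X$. This quantity depends only on $X$, $x$ and $\delta$.

\begin{lemma}\label{le:word}
Let $S$ be a finite set of punctures avoided by $\bar X$, with radial basis $(\ell_z)_{z\in S}$. Assume that $x\in S$ and that all the other points of $S$ have modulus less than $|x|-2\delta$. Then, in $\pi_1(S)$,
\[
[\bar X]=w_0\,\ell_x^{n_1}\,w_1\cdots\ell_x^{n_J}\,w_J,
\]
where the $w_j$ are words in $(\ell_z)_{z\neq x}$. Moreover $n_1+\dots+n_J=\theta(x)$, and $w_0\cdots w_J$ is the class of $\bar X$ in $\pi_1(S\setminus\{x\})$.
\end{lemma}

\begin{proof}
The only puncture in the convex set $\overline H$ is $x$. The loop which defines $n_j$ is thus homotopic in $\CC\setminus S$ to $n_j$ turns along the circle of centre $x$ through $b$. Hence the $j$-th visit is homotopic, with fixed endpoints, to
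\[
[X_{s_j},b]\cdot[b,0]\cdot\ell_x^{n_j}\cdot[0,b]\cdot[b,X_{t_j\wedge1}].
\]
Make this substitution for every visit. The powers of $\ell_x$ then alternate with loops $w_0,\dots,w_J$ based at $0$. These loops are made of the segments just written, of the parts of $X_{|[0,1]}$ outside the visits, and of $[X_1,0]$. None of them meets $\Delta$. They can therefore be pushed radially into the closed disc of centre $0$ and radius $|x|-\delta$ without crossing a puncture, and so they are words in $(\ell_z)_{z\neq x}$.

The last two assertions follow by taking winding numbers around $x$, and by filling in the puncture $x$.
\end{proof}

\section{The Brownian estimate}\label{sec:brown}

In this section only $X$ is random, and $(\cF_t)$ is its filtration. The stopping times $s_j$ and $t_j$ are finite by recurrence.

\begin{proposition}\label{pr:brown}
For all $R,\eta>0$, there exists $C$ such that, whenever $0<2\delta<|x|<R$,
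\[
\EE\big[Q_\delta(x)\one_{X^*<R}\big]\leq C\delta^{-2\eta}.
\]
\end{proposition}

\begin{proof}
\emph{The winding of one visit.} Let $x'=x-4\delta v$ be the mirror image of $x$ in $\partial H$, and let $f(z)=(z-x')/(z-x)$. Then $|f|\geq1$ on $\overline H$ and $|f|\leq5$ on $\partial A$. On the event $\{s_j<1\}$, and for $t\in[s_j,t_j\wedge1]$, set
\[
Z_t=1+\log|f(X_t)|+i\big(\arg f(X_t)-\arg f(X_{s_j})\big),
\]
the argument being followed continuously. Since $X$ almost surely avoids $x$, this is a conformal local martingale. It starts in $[1,3]$ and satisfies $\operatorname{Re}Z\geq1$. Hence $\operatorname{Re}(Z^{3/4})$ is a local martingale, and
\[
\operatorname{Re}(Z^{3/4})\geq\cos(3\pi/8)\,|Z|^{3/4}.
\]
A nonnegative local martingale is a supermartingale, so $\EE[|Z_{t_j\wedge1}|^{3/4}\mid\cF_{s_j}]$ is bounded by an absolute constant. During the visit, the argument of $X-x'$ varies by at most $\pi$. Each of the two closing segments is seen from $x$ under an angle at most $\pi$. Thus $2\pi|n_j|\leq|Z_{t_j\wedge1}|+3\pi$, and
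\begin{equation}\label{eq:one}
\EE\big[|n_j|^{3/4}\,\big|\,\cF_{t_{j-1}}\big]\leq C\qquad(j\geq1).
\end{equation}

\emph{The number of visits.} Let $T$ and $T'$ be the exit times of $X$ from $B(0,R)$ and $B(0,2R)$. The function $|\cdot-x|^\eta$ is subharmonic, so $V_t=|X_{t\wedge T'}-x|^\eta$ is a submartingale, with values in $[0,(3R)^\eta]$.

On the event $\{t_j<T\}$, let $z=X_{t_j}$ and $r=|z-x|$. Since $z\notin H$, we have $2\delta\leq r<2R$ and $\operatorname{dist}(z,A)=r-\delta\geq r/2$. The path therefore exits $B(z,r/2)$ before time $t_{j+1}\wedge T'$, at a uniform point of the boundary. The mean of $|\cdot-x|^\eta$ on this circle is $(1+c)r^\eta$, where
\[
c=\frac1{2\pi}\int_0^{2\pi}\big|1+\tfrac12e^{i\beta}\big|^\eta\dd\beta-1
\]
is positive by strict subharmonicity. Optional stopping gives
\[
\EE[V_{t_{j+1}}-V_{t_j}\mid\cF_{t_j}]\geq c\,\delta^\eta\,\one_{t_j<T}.
\]
Summing over $j\geq i$, we obtain
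\begin{equation}\label{eq:count}
\EE\Big[\sum_{j\geq i}\one_{t_j<T}\,\Big|\,\cF_{t_i}\Big]\leq C\delta^{-\eta}\qquad(i\geq0).
\end{equation}

\emph{Pairs of visits.} The variable $m_j=|n_j|^{3/4}\one_{t_{j-1}<T}$ is $\cF_{t_j}$-measurable. On $\{X^*<R\}$ we have $T>1$, hence $m_j=|n_j|^{3/4}$ for all $j$. By \eqref{eq:one} and \eqref{eq:count}, $\EE[\sum_{j>i}m_j\mid\cF_{t_i}]\leq C\delta^{-\eta}$ for all $i\geq0$. Using this twice,
\[
\EE\sum_{1\leq i<j}m_im_j\leq C\delta^{-\eta}\,\EE\sum_{i\geq1}m_i\leq C^2\delta^{-2\eta}.\qedhere
\]
\end{proof}

\begin{corollary}\label{co:brown}
Almost surely, for every integer $R>X^*$,
\[
\int_{B(0,R)}Q_\delta(x)\dd x=O(\delta^{-1/12})\qquad\text{as $\delta\to0$ along the powers of $\tfrac12$.}
\]
\end{corollary}

\begin{proof}
Take $\eta=\frac1{30}$ in Proposition~\ref{pr:brown}. The sum over $\delta=2^{-k}$, $k\geq0$, of the variables $\delta^{1/12}\one_{X^*<R}\int_{B(0,R)}Q_\delta$ has finite expectation, so it is almost surely finite.
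\end{proof}

\section{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix a trajectory whose range has zero area, and for which the conclusions of Proposition~\ref{pr:abelian} and Corollary~\ref{co:brown} hold. All expectations below are taken with this trajectory frozen. Fix an integer $R>X^*$ and set $S=\cP_K\cap B(0,R)$.

By the assumption on $\Phi$, the marks are still independent copies of $\exp(U/K)$ given $(X,\cP_K,\Phi)$. By Corollary~\ref{co:inv}, $\omega_{\Phi,K}(\bar X)$ has the law of $\omega_S(\bar X)$. In view of the Peter--Weyl theorem and Lemma~\ref{le:limit}, it suffices to prove that, for each irreducible unitary representation $\rho$,
\begin{equation}\label{eq:goal}
\EE\rho(\omega_S(\bar X))\underset{K\to\infty}{\longrightarrow}e^{-\EE|a|/2}\,I.
\end{equation}

Let $\delta$ be the power of $\frac12$ which lies in $(\frac12K^{-3},K^{-3}]$. Let $E$ be the event that the moduli of any two points of $S\cup\{0\}$ differ by more than $2\delta$. Counting the expected number of offending pairs gives
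\[
\PP(E^c)\leq4\pi K\delta^2+8\pi^2R^3K^2\delta=O(K^{-1}).
\]

On $E$, list the points $x_1,\dots,x_N$ of $S$ by increasing modulus, and set
\[
M_k=\EE\big[\rho(\omega_{\{x_1,\dots,x_k\}}(\bar X))\,\big|\,S\big],\qquad M_0=I.
\]
Apply Lemma~\ref{le:word} to $\{x_1,\dots,x_k\}$, with $x=x_k$. The images $h_j\in G$ of the words $w_j$ depend only on the first $k-1$ marks, and their product is $\omega_{\{x_1,\dots,x_{k-1}\}}(\bar X)$. We use Proposition~\ref{pr:insert} conditionally on these marks and then average over them. This gives
\[
\big\|M_k-\varphi(\theta(x_k)/K)\,M_{k-1}\big\|\leq CK^{-3/2}Q_\delta(x_k).
\]
Since $|\varphi|\leq1$, these errors add up. Allowing for the event $E^c$, we find
\[
\Big\|\EE\big[\rho(\omega_S(\bar X))\,\big|\,S\big]-\prod_{x\in S}\varphi(\theta(x)/K)\,I\Big\|\leq CK^{-3/2}\sum_{x\in S}Q_\delta(x)+2\cdot\one_{E^c}.
\]

We now average over $S$. By Corollary~\ref{co:brown}, the right-hand side has expectation
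\[
CK^{-1/2}\int_{B(0,R)}Q_\delta(x)\dd x+O(K^{-1})=O(K^{-1/4}).
\]
The exponential formula for Poisson processes gives
\[
\EE\prod_{x\in S}\varphi(\theta(x)/K)=\exp\Big(-K\int_\CC\big(1-\varphi(\theta(x)/K)\big)\dd x\Big)=e^{-\EE[K\Psi(a/K)]}.
\]
As $a$ is bounded, Proposition~\ref{pr:abelian} shows that $\EE[K\Psi(a/K)]$ tends to $\EE|a|/2$. This proves \eqref{eq:goal}.
\end{proof}

\section{A direct proof of the commutative asymptotics}\label{sec:abelian}

We finally prove Proposition~\ref{pr:abelian} without appealing to \cite{LAWA}. Again only $X$ is random. Since $\Psi$ is even, we take $\lambda>0$.

\begin{lemma}\label{le:mean}
We have $\EE\Psi(\lambda)\sim\lambda/2$ as $\lambda\to0$. Moreover, for $s\in(0,1)$, there exists $C$ such that $\EE|\theta(x)|^s\leq Ce^{-|x|}/|x|$ for all $x\neq0$.
\end{lemma}

\begin{proof}
Let $L_t$ be the continuous logarithm of $1-X_t/x$ with $L_0=0$, and let $\Lambda$ be the principal logarithm of $1-X_1/x$. The latter is the value obtained by continuation along $[0,X_1]$, so $L_1=\Lambda+2\pi i\theta(x)$. For $0<\alpha\leq\frac12$, the local martingale $e^{\alpha L}$ is dominated on $[0,1]$ by $1+X^*/|x|$, so it has mean $1$. This can be written as
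\begin{equation}\label{eq:mart}
\EE\big[1-e^{2\pi i\alpha\theta(x)}\big]=\EE\big[e^{2\pi i\alpha\theta(x)}(e^{\alpha\Lambda}-1)\big].
\end{equation}

The event $\{X^*<|x|\}$ contributes nothing to the right-hand side. Indeed, it is invariant under rotations of $X$, we have $\theta(x)=0$ on it, and $e^{\alpha\Lambda}-1$ averages to $0$ over these rotations by the mean value property. Besides, with $r=|1-X_1/x|$,
\[
|e^{\alpha\Lambda}-1|\leq\alpha|\Lambda|\max(1,r^{1/2})\leq C\alpha\,(r+r^{-1/2}).
\]
The $L^2$ norm of $r+r^{-1/2}$ is at most $C(|x|+|x|^{-1})$, because $\EE|X_1-x|^{-1}$ is bounded. Since $\PP(X^*\geq|x|)\leq Ce^{-|x|^2/4}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dom}
\EE[1-\cos2\pi\alpha\theta(x)]\leq C\alpha\,e^{-|x|}/|x|.
\end{equation}
The moment bound follows, as $|n|^s\leq C\int_0^{1/2}(1-\cos2\pi\alpha n)\,\alpha^{-1-s}\dd\alpha$ for all integers $n$.

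Now divide \eqref{eq:mart} by $\alpha$ and let $\alpha\to0$. By dominated convergence, the real part tends to $\EE\log|1-X_1/x|$. By rotation invariance this equals $\EE\log_+(|X_1|/|x|)$, whose integral over $x$ is $\frac\pi2\EE|X_1|^2=\pi$. The bound \eqref{eq:dom} allows us to integrate the limit, and so $\EE\Psi(2\pi\alpha)\sim\pi\alpha$.
\end{proof}

\begin{lemma}\label{le:conc}
There exists $C$ such that $\EE|\Psi(\lambda)-\EE\Psi(\lambda)|\leq C\lambda^{3/2}$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
The processes $\sqrt2(X_{(1-t)/2}-X_{1/2})$ and $\sqrt2(X_{(1+t)/2}-X_{1/2})$, $t\in[0,1]$, are independent Brownian motions. Let $\theta',\Psi'$ and $\theta'',\Psi''$ be the associated functions. For almost every $z$,
\[
\theta(X_{1/2}+z/\sqrt2)=-\theta'(z)+\theta''(z)+\tau(z),
\]
where $\tau$ is, up to sign, the indicator of the triangle formed by $0$ and the two endpoints. Apply Lemma~\ref{le:product} to the numbers $e^{-i\lambda\theta'}$, $e^{i\lambda\theta''}$ and $e^{i\lambda\tau}$, take real parts, and integrate over $z$. Since $|e^{it}-1|\leq2|t|^{3/4}$ and $1-\cos\lambda\tau\leq2\lambda^{3/2}|\tau|$, we get
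\begin{equation}\label{eq:split}
\big|\Psi(\lambda)-\tfrac12\Psi'(\lambda)-\tfrac12\Psi''(\lambda)\big|\leq C\lambda^{3/2}W,
\end{equation}
where
\[
W=\int_\CC\big(|\theta'\theta''|^{3/4}+|\theta'|^{3/4}+|\theta''|^{3/4}+|\tau|\big)\dd z.
\]

Let $q=\frac54$. By Lemma~\ref{le:mean} with $s=\frac{15}{16}$, the $L^q$ norm of $|\theta(z)|^{3/4}$ is at most $C(e^{-|z|}/|z|)^{4/5}$. This function and its square are integrable on $\CC$, and the area of the triangle has moments of all orders. By Minkowski's inequality and independence, $W\in L^q$.

Let $\kappa$ be the $L^q$ norm of the difference of two independent copies of $\Psi(\lambda)$. It is finite, since $\Psi\leq2\pi(X^*)^2$. For independent symmetric real variables $D'$ and $D''$, the concavity of $t\mapsto t^{q/2}$ gives the classical bound
\[
\EE|D'+D''|^q=\EE\,\frac{|D'+D''|^q+|D'-D''|^q}2\leq\EE|D'|^q+\EE|D''|^q.
\]
Writing \eqref{eq:split} for two independent trajectories and subtracting, we deduce that
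\[
\kappa\leq2^{\frac1q-1}\kappa+C\lambda^{3/2}.
\]
Since $q>1$, this forces $\kappa\leq C\lambda^{3/2}$. By Jensen's inequality, $\EE|\Psi(\lambda)-\EE\Psi(\lambda)|\leq\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:abelian}]
Let $\lambda_k=k^{-3}$. Since $\sum_k\lambda_k^{1/2}<\infty$, the two lemmas imply that $\Psi(\lambda_k)/\lambda_k\to\frac12$ almost surely. Fix a trajectory for which this holds; constants may now depend on it. The function
\[
\psi(\lambda)=\Psi(\lambda)^{1/2}=2^{-1/2}\|1-e^{i\lambda\theta}\|_{L^2(\CC)}
\]
tends to $0$ at $0$ and satisfies $|\psi(\lambda)-\psi(\lambda')|\leq\psi(\lambda-\lambda')$.

For $\lambda\in(0,1]$, let $\lambda^-$ be the largest $\lambda_k$ not exceeding $\lambda$. Then $\lambda-\lambda^-\leq\frac78\lambda$ and $\psi(\lambda)\leq C\sqrt\lambda+\psi(\lambda-\lambda^-)$. Iterating this inequality gives $\psi(\lambda)\leq C\sqrt\lambda$ on $[0,1]$. Since $\lambda^-/\lambda\to1$ as $\lambda\to0$, it follows that
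\[
|\psi(\lambda)-\psi(\lambda^-)|\leq C\sqrt{\lambda-\lambda^-}=o(\sqrt\lambda).
\]
Hence $\Psi(\lambda)\sim\Psi(\lambda^-)\sim\lambda/2$.
\end{proof}

\end{document}
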